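\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textbf{Step #1.} \emph{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\title[Algebraicity and relative canonical bundles]{Short proofs of the algebraicity criterion\\ and of a positivity theorem\\ for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent This note has two objectives. The principal one is a short proof of Ou's algebraicity criterion \cite{Ou}, in the form obtained by Cao and P\u aun \cite[Thm 1.3]{CP25}. The criterion is the K\"ahler counterpart of results in \cite{Bos01, BM16, CP19, Dru}.

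\begin{theorem}\label{mainthm}
Let $C$ be a compact submanifold of a compact K\"ahler manifold $X$, and let $C_0\subset C$ be the complement of an analytic subset of codimension at least $2$. Suppose that $C_0$ lies in a connected, locally closed submanifold $S_0\subset X$ whose Zariski closure $M$ satisfies $\dim M>\dim S_0$. Then $\cN^*_{C_0/S_0}$ is pseudo-effective (``psef'', see Definition \ref{psef}). More precisely, the bundle $\cO(1)$ on $\bP(\cN^*_{C_0/S_0})$ carries a singular metric with semipositive curvature.

Consequently, a holomorphic foliation $\cF\subset T_X$ whose dual is not psef is induced by a meromorphic map.
\end{theorem}

\noindent The conclusion is slightly stronger than in \cite{CP25}, where the metrics are allowed an arbitrarily small loss of positivity.

\medskip

\noindent The second objective is to shorten the proof of the other main result of that paper, \cite[Thm 1.2]{CP25}, which is a case of a conjecture of Cao and H\"oring. For a surjective map $p:X\to Y$ we write $D(p)=\sum(m_i-1)D_i$. Here $D_i$ runs over the prime divisors of $X$ whose image is a divisor, and $m_i$ is the multiplicity of $p^*(p(D_i))$ along $D_i$.

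\begin{theorem}\label{relthm}
Let $p:X\to Y$ be a surjective holomorphic map of compact K\"ahler manifolds. Let $(L,h_L)$ be a line bundle on $X$ with semipositive curvature current and trivial multiplier ideal sheaf. Let $\omega$ be a K\"ahler form and $\sigma$ a holomorphic $2$-form on $X$ such that the class of $\omega+\sigma+\overline\sigma$ is rational. If $\sigma|_{X_y}=0$ and $(K_X+L)|_{X_y}$ is psef for generic $y\in Y$, then $K_{X/Y}+L-D(p)$ is psef.
\end{theorem}

\noindent We now describe the two proofs, which are independent, and their relation to earlier work.

For Theorem \ref{mainthm} we keep the strategy of Bost \cite{Bos04}, as adapted to K\"ahler manifolds by Ou. One produces quasi-psh functions that are very singular on $S_0$ at one point, and then shows that they are very singular along all of $C_0$. The weighted singularities and the use of Demailly's regularization in Proposition \ref{germ} are also Ou's ideas. There are three simplifications.
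\begin{itemize}
\item The singular functions are limits of envelopes. This replaces Demailly's mass concentration theorem \cite{Dem93}, which rests on Yau's theorem, by a few lines of Bedford--Taylor theory. The resulting Proposition \ref{subext} is a known type of statement (see \cite{Dem93} and the subextension theorems of \cite{CKZ}), and we prove it in full.
\item We never extend these functions to $X$ or push them forward. They are pulled back directly from a resolution of $M$ to the blow-up of $S_0$. The extension theorem of Collins--Tosatti \cite{CT}, Favre's inequality \cite{Fav} and the comparisons in \cite[Lemmas 2.2, 4.5, Prop.\ 4.4]{CP25} are then unnecessary.
\item The main difficulty in \cite{Ou, CP25} is that $C_0$ is not compact. We observe that the normal bundle is a \emph{quotient} of a vector bundle $V$ defined on all of $C$. Psh functions pull back to $V$ and extend in codimension $2$, so everything takes place on one compact manifold. This replaces the blow-up constructions of \cite{Ou} and the fibre integration of \cite[Lemmas 2.3, 4.3, Prop.\ 4.2]{CP25}.
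\end{itemize}
Ou's uniruledness theorem, the main application of the criterion, has recently been reproved with holomorphic discs \cite{LSWZ}. That approach constructs rational curves directly, and we do not use it.

For Theorem \ref{relthm} we use, as in \cite{CP25, HP24}, the relative Bergman metrics of \cite{BP} over small balls of $Y$. They depend on a local polarization, which is only determined up to a flat line bundle. The main lemma of Cao and P\u aun \cite[Lemma 3.3]{CP25}, based on \cite{Pau12}, shows that a single polarization gives the same extremal metric as all its flat twists together. We note that this comparison can be skipped. Every unitary flat twist extends to the neighbouring fibres, so the supremum over all twists is psh, and it glues by construction.

\section{Preliminary results}

Manifolds are connected; if $C$ is not, one treats its components separately. We put $dd^c=\frac i\pi\partial\overline\partial$. A metric has local weight $\varphi$ if a holomorphic frame has norm $e^{-\varphi}$, and its curvature is then $dd^c\varphi$. Pull-backs of forms by bundle projections and blow-ups are omitted from the notation.

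Let $\alpha$ be a smooth closed real $(1,1)$-form. A quasi-psh function $u\not\equiv-\infty$ is \emph{$\alpha$-psh} if $\alpha+dd^cu\geq0$. It has \emph{analytic singularities} if locally $u=c\log\sum|g_i|+O(1)$, with $c>0$ and finitely many holomorphic $g_i$. The Lelong number $\nu(u,x)$ is the supremum of the $c\geq 0$ such that $u(z)\leq c\log|z-x|+O(1)$ near $x$. In particular, it does not decrease under holomorphic pull-back.

The following facts are classical.

\begin{proposition}\label{facts}
In {\rm(b)--(d)}, let $(W,\theta)$ be a compact K\"ahler manifold of dimension $n$.
\begin{itemize}
\item[(a)] \cite{GR, Dem} An $\alpha$-psh function on the complement of a proper analytic subset $Z$ of a manifold extends uniquely across $Z$ if it is locally bounded above near $Z$. This is automatic if $Z$ has codimension at least $2$.

\item[(b)] \cite{GZ} The $\theta$-psh functions with supremum $0$ form a compact subset of $L^1(W)$. The Lelong numbers of $\theta$-psh functions are bounded by a constant depending only on $(W,\theta)$.

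\item[(c)] \cite{BT82, BT87, GZ} For $f$ smooth, let $P(f)$ be the largest $\theta$-psh function below $f$. It is bounded. Writing $\MA(u)=(\theta+dd^cu)^n$, the measure $\MA(P(f))$ has total mass $\int_W\theta^n$ and is carried by $\{P(f)=f\}$. If $u\leq v$ are bounded $\theta$-psh functions on an open set, then $\MA(u)\leq\MA(v)$ on $\{u=v\}$.

\item[(d)] \cite[Prop.\ 3.7]{Dem92} Let $u$ be quasi-psh on $W$, with $\alpha+dd^cu\geq\theta$. For all large $k$ there is an $\alpha$-psh function $u_k$ with analytic singularities such that, in any given local coordinates and for small $|z|$ and $r$,
\[
u_k(z)\leq\sup_{|\zeta-z|\leq r}u(\zeta)+\frac\kappa k\,|\log r|+\kappa_k .
\]
Here $\kappa$ and $\kappa_k$ are constants, and $\kappa$ does not depend on $k$.

\item[(e)] \cite{BiM}, \cite[Lemma 3.5]{DP} An irreducible analytic subset $M$ of a compact K\"ahler manifold $(X,\omega)$ has a resolution $\mu:\widetilde M\to M$, which is an isomorphism over $M_{\rm reg}$, such that $\widetilde M$ is compact K\"ahler and the class of $\mu^*\omega$ contains a K\"ahler current.
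\end{itemize}
\end{proposition}

\noindent The last assertion of (c) follows from the locality of $\MA$ in the plurifine topology: $\MA(\max(u+\varepsilon,v))$ equals $\MA(u)$ on $\{u=v\}$, and it tends to $\MA(v)$ as $\varepsilon\to0$.

\begin{defn}\label{psef}\cite[Def.\ 2.4]{CP25}
Let $\cG$ be a reflexive sheaf on a compact manifold $C$, with locally free locus $C_1$. Let $\omega'$ be a Hermitian form on a desingularization of $\bP(\cG)$ containing $\bP(\cG|_{C_1})$. We call $\cG$ psef if, for each $\varepsilon>0$, the bundle $\cO(1)$ on $\bP(\cG|_{C_1})$ has a singular metric with curvature $\geq-\varepsilon\omega'$.
\end{defn}

If $N$ is a vector bundle, $\bP(N^*)$ is the bundle of lines in $N$. A function $\Phi$ on the total space of $N$ is said to have \emph{degree $a$} if
\[
\Phi(\tau\xi)=\Phi(\xi)+a\log|\tau|\qquad(\tau\in\bC^*,\ \xi\in N).
\]
A psh function $\Phi$ of degree $1$ defines a metric $e^\Phi$ on $\cO(-1)$, whose dual has semipositive curvature. By (a), it is enough to construct such a function outside an analytic subset of codimension $2$ of the base.

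\begin{lemma}\label{quotient}
Let $\cE$ be a holomorphic vector bundle on a manifold $C$, and let $C_0\subset C$ be the complement of an analytic subset of codimension at least $2$. For every subbundle $N\subset\cE|_{C_0}$ of rank $r\geq1$, there are a vector bundle $V$ on $C$ and a surjective morphism $q:V|_{C_0}\to N$.
\end{lemma}

\begin{proof}
We first extend $\det N\subset\Lambda^r\cE|_{C_0}$ to a line bundle on $C$. In a local frame of $\cE$, the ratios of the Pl\"ucker coordinates of $N$ are meromorphic on $C_0$, hence on $C$ by Levi's extension theorem. Clearing denominators and common factors gives, near each point of $C$, a section of $\Lambda^r\cE$ which lies in $\det N$ over $C_0$ and vanishes on no hypersurface. It is therefore a frame of $\det N$ over $C_0$. The transition functions between these frames extend by Hartogs' theorem, as do their inverses. They define a line bundle $\mathcal D$ on $C$.

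Now take $V=\mathcal D\otimes\Lambda^{r-1}\cE^*$. Over $C_0$ it surjects onto $\det N\otimes\Lambda^{r-1}N^*\simeq N$.
\end{proof}

\noindent By Hartogs' theorem, $q$ extends to a morphism $V\to\cE$ on $C$. The dual of its image is the reflexive extension of $N^*$, to which Definition \ref{psef} is applied in Theorem \ref{mainthm}.

\section{Proof of Theorem \ref{mainthm}}

We first show that a singularity of small Monge--Amp\`ere mass can be realized globally.

\begin{proposition}\label{subext}
Let $(W,\theta)$ be a compact K\"ahler manifold of dimension $n$. Let $G$ be a holomorphic map from a neighbourhood of $y\in W$ to $\bC^n$, which is at most $D$-to-one and satisfies $G^{-1}(0)=\{y\}$. If $c>0$ and $c^nD<\int_W\theta^n$, then there is a $\theta$-psh function $\psi$ on $W$ with $\psi\leq c\log|G|+O(1)$ near $y$.
\end{proposition}

\begin{proof}
Write $\theta=dd^cw$ near $y$. Let $\chi\geq0$ be a cut-off function, supported where $G$ and $w$ are defined and equal to $1$ on an open ball $B\ni y$. The smooth functions
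\[
f_\delta=\chi\cdot\Big(\frac c2\log(|G|^2+\delta)-w\Big),\qquad0<\delta\leq1,
\]
decrease as $\delta\downarrow0$, and they are uniformly bounded on $W\setminus B$. On $B$, the form $\theta+dd^cf_\delta$ is $c$ times the pull-back by $G$ of a Fubini--Study form of volume $1$. Proposition \ref{facts}(c) gives
\[
\int_B\MA(P(f_\delta))\leq\int_B(\theta+dd^cf_\delta)^n\leq c^nD<\int_W\theta^n .
\]
So $\MA(P(f_\delta))$ has some mass outside $B$, and hence $P(f_\delta)=f_\delta$ at some point of $W\setminus B$. It follows that $\sup_WP(f_\delta)$ is bounded below. The decreasing limit $\psi$ of the $P(f_\delta)$ is therefore $\theta$-psh, and $\psi\leq c\log|G|-w$ on $B$.
\end{proof}

\begin{proposition}\label{germ}
Let $W$ be a compact K\"ahler manifold, and let $\alpha$ be a smooth closed $(1,1)$-form whose class contains a K\"ahler current. Let $H$ be a germ of proper analytic subset at $y\in W$, and let $z$ be coordinates centred at $y$. For every $\lambda>0$ there is an $\alpha$-psh function $\varphi$ with analytic singularities such that
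\[
\varphi(z)\leq\lambda\log|z|+O(1)\qquad\text{on }H\setminus\{y\}.
\]
\end{proposition}

\begin{proof}
Choose a K\"ahler form $\theta$ and a quasi-psh function $\rho\leq0$ with $\alpha+dd^c\rho\geq2\theta$. Let $h\not\equiv0$ be a holomorphic germ vanishing on $H$. After a linear change of coordinates, $h(z_1,0,\dots,0)$ vanishes to some finite order $d$. Then $(h,z_2,\dots,z_n)$ is at most $d$-to-one near $y$, so
\[
G=(h,z_2^m,\dots,z_n^m)
\]
is at most $dm^{n-1}$-to-one. With $c=(\lambda+1)/m$ we have $c^ndm^{n-1}=d(\lambda+1)^n/m$. We fix $m$ so large that this is less than $\int_W\theta^n$, and we take $\psi$ from Proposition \ref{subext}.

The function $u=\psi+\rho$ satisfies $\alpha+dd^cu\geq\theta$. If $z\in H$ and $|\zeta-z|\leq|z|^m$, then $|G(\zeta)|=O(|z|^m)$, and so $u(\zeta)\leq(\lambda+1)\log|z|+O(1)$. Proposition \ref{facts}(d), with $r=|z|^m$, yields
\[
u_k(z)\leq\Big(\lambda+1-\frac{\kappa m}k\Big)\log|z|+O(1)\qquad\text{on }H\setminus\{y\}.
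\]
We take $\varphi=u_k$ for a large $k\geq\kappa m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix a K\"ahler form $\omega$ on $X$ and put $N=\cN_{C_0/S_0}\subset\cN_{C/X}|_{C_0}$. Removing the proper analytic subset $S_0\cap(C\setminus C_0)$ from $S_0$ changes neither $M$ nor $N$, so we may assume that $C_0$ is closed in $S_0$. Since $S_0$ is connected, $M$ is irreducible. The rank of $N$ is positive, since otherwise $S_0\subset C$ and $\dim M=\dim S_0$.

Let $\pi:\widehat S\to S_0$ be the blow-up of $C_0$, with exceptional divisor $E=\bP(N^*)$. Let $\mu:\widetilde M\to M$ be as in Proposition \ref{facts}(e). Since $S_0\not\subset M_{\rm sing}$, we have a meromorphic map
\[
g=\mu^{-1}\circ\pi:\widehat S\dashrightarrow\widetilde M .
\]
It is holomorphic outside an analytic subset $I$ of codimension at least $2$ in the manifold $\widehat S$. We fix a point $x\in E\setminus I$.

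\step{one}{For every $\lambda>0$ there is an $\omega$-psh function $u$ on $\widehat S\setminus I$, with analytic singularities, such that $\nu(u,x)\geq\lambda$.}

Let $H$ be the germ at $g(x)$ of the inverse image under $\mu$ of the germ $(S_0,\pi(x))$. It is a proper analytic subset, because $\dim S_0<\dim M$. Moreover, $g$ maps a neighbourhood of $x$ into $H$. Apply Proposition \ref{germ} to $\alpha=\mu^*\omega$ and $H$, and set $u=\varphi\circ g$.

The poles of $\varphi$ form a proper analytic subset of $\widetilde M$. Its image is a proper analytic subset of $M$, so it does not contain $S_0$. Hence $u\not\equiv-\infty$, and $u$ has the required properties.

\step{two}{The leading term of $u$ along $E$ is an $\omega$-psh function on $N$.}

Let $a\geq0$ be the generic Lelong number of $u$ along $E$, and let $t$ be a local equation of $E$. Near a point of $E\setminus I$, write $u=c\log\sum|g_i|+O(1)$. Then $a=cj$, where $t^j$ is the highest power of $t$ dividing all the $g_i$. Thus
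\[
u_t:=u-a\log|t|=c\log\sum|g_i/t^j|+O(1).
\]
By Proposition \ref{facts}(a), $u_t$ extends as an $\omega$-psh function across $E\setminus I$, and then across $I$. Its restriction to $E$ is not identically $-\infty$, and near $x$ we have
\begin{equation}\label{lower}
\nu(u_t|_E,x)\geq\nu(u_t,x)\geq\lambda-a .
\end{equation}

A nonzero vector $\xi\in N$ is the same thing as a point $[\xi]\in E$ together with a nonzero normal vector to $E$ at that point. We may therefore define
\[
\Phi(\xi)=u_t([\xi])+a\log|dt(\xi)| .
\]
This does not change when $t$ is multiplied by a unit. So $\Phi$ is an $\omega$-psh function of degree $a$ on the complement of the zero section of $N$. As $a\geq0$, it is locally bounded above near the zero section, and it extends to $N$.

\step{three}{We have $a\to\infty$ as $\lambda\to\infty$.}

Take $q:V|_{C_0}\to N$ from Lemma \ref{quotient}, and a smooth Hermitian norm on $V$. On the \emph{compact} manifold $Q=\bP(V^*)$ of lines in $V$, fix a K\"ahler form $\eta$ that dominates both $\omega$ and $dd^c\log\|v\|$. These choices do not depend on $\lambda$.

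The function $\Phi\circ q$ is $\omega$-psh of degree $a$ on $V|_{C_0}$. The complement of $V|_{C_0}$ in $V$ has codimension at least $2$, so $\Phi\circ q$ extends to $V$ with the same properties. Hence
\[
w([v])=\Phi(q(v))-a\log\|v\|
\]
is a $(1+a)\eta$-psh function on $Q$.

Choose $v_0\in V$ with $[q(v_0)]=x$. Near $[v_0]$, the function $w$ differs from $u_t([q(v)])$ by a smooth function. By \eqref{lower} and Proposition \ref{facts}(b),
\[
\lambda-a\leq\nu(w,[v_0])\leq K(1+a),
\]
where $K$ depends only on $(Q,\eta)$. This proves the claim.

\step{four}{Passing to the limit.}

Add a constant to $u$ so that $\sup_Qw=0$. Once $a\geq1$, the function $w/a$ is $2\eta$-psh. By Proposition \ref{facts}(b), it converges in $L^1(Q)$ along some sequence $\lambda\to\infty$. Then $(\Phi/a)\circ q$ converges in $L^1_{\rm loc}(V)$. Since $q$ is a surjection of vector bundles over $C_0$, the functions $\Phi/a$ converge in $L^1_{\rm loc}(N)$.

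These functions have degree $1$ and satisfy $dd^c(\Phi/a)\geq-\omega/a$. Their limit is therefore a psh function of degree $1$ on $N$. It defines a semipositively curved metric on $\cO(1)$, which proves the first part of the theorem.

\step{five}{Foliations.}

This deduction is standard (cf.\ \cite{CP19, Ou}), and we include it for completeness. Let $\cF\subset T_X$ be a foliation of rank $r$, and let $n=\dim X$. Being saturated, $\cF$ is a subbundle over a Zariski open set $X_0$ whose complement has codimension at least $2$.

In a foliated chart, the pairs of points lying on the same plaque form a submanifold of $X\times X$. The germs of these submanifolds along the diagonal glue to the \emph{graph} $S_0$ of $\cF$. It is a connected, locally closed submanifold of dimension $n+r$, tangent to $\cF\oplus0$. It contains the diagonal of $X_0$, with normal bundle $\cF|_{X_0}$. If $\cF^*$ is not psef, the first part of the theorem shows that the Zariski closure $M\subset X\times X$ of $S_0$ has dimension $n+r$.

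The connected manifold $M_{\rm reg}\cap(X_0\times X)$ then has a nonempty open subset in common with $S_0$. By the identity principle, it is everywhere tangent to $\cF\oplus0$. So the flows of local sections of $\cF\oplus0$ preserve $M$, and the set
\[
M_x=\{x'\in X:(x,x')\in M\}
\]
is constant as $x$ moves in a leaf. Also $x\in M_x$ for every $x$.

For generic $x$, the set $M_x$ has pure dimension $r$. By \cite{Bar, Hir}, the generic fibres of $M\to X$ define a meromorphic map $f:x\mapsto[M_x]$ from $X$ to the space of compact $r$-cycles of $X$. On a dense Zariski open set, $f$ is constant along the leaves, and its fibre through $x$ is contained in $M_x$, so has dimension at most $r$. Hence $\cF=\ker df$ generically.
\end{proof}

\section{Positivity of relative canonical bundles}

As in \cite{CP25}, the analytic input is the theorem of Berndtsson and P\u aun for projective families.

\begin{theorem}[\cite{BP}, see also {\cite[Thm 4.2.2]{PT}}]\label{BP}
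Let $p:T\to U$ be a smooth projective morphism of complex manifolds, with connected fibres. Let $(G,h_G)$ be a line bundle on $T$ with semipositive curvature current, and let $k\geq1$. For $x\in T$ and $y=p(x)$, set
\[
b(x)=\sup\Big\{\log|s(x)|\ :\ s\in H^0(T_y,kK_{T_y}+G),\ \int_{T_y}|s|_{h_G}^{2/k}\leq1\Big\}
\]
in a local trivialization of $kK_{T/U}+G$. Unless $b=-\infty$ almost everywhere, these functions agree almost everywhere with the local weights of a semipositively curved metric on $kK_{T/U}+G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{relthm}]
After scaling, we may assume that the class of $\omega+\sigma+\overline\sigma$ is integral. Let $Y_0\subset Y$ be a dense Zariski open set over which $p$ is smooth and the hypotheses on the fibres hold. Let $\cF\subset T_X$ be the foliation that equals $\ker dp$ over $Y_0$. It is a subbundle outside an analytic set $Z$ of codimension at least $2$. The line bundle $K_\cF=\det\cF^*$ coincides with $K_{X/Y}$ over $Y_0$.

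Fix a smooth metric $h_0$ on $K_\cF+L$, with curvature $\Theta$, and an integer $m\geq1$. We will construct a $(\Theta+\omega/m)$-psh function on $X$. By a \emph{tube} we mean a connected component $T$ of $p^{-1}(U)$, where $U\subset Y_0$ is a coordinate ball.

\step{one}{Let $\mathcal A(T)$ be the set of isometry classes of Hermitian holomorphic line bundles on a tube $T$ with curvature $\omega$. It is nonempty, and for tubes $T'\subset T$ the restriction $\mathcal A(T)\to\mathcal A(T')$ is surjective.}

The tube $T$ retracts onto a fibre, on which the closed form $\sigma$ vanishes. So the class of $\omega|_T$ is integral, and $\omega|_T$ is the curvature of a Hermitian holomorphic line bundle \cite[Chapter V, \S13]{Dem}. Two elements of $\mathcal A(T')$ differ by a unitary flat bundle. Such a bundle extends to $T$, because $T'\subset T$ is a homotopy equivalence.

\step{two}{Local functions.}

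For $(A,h_A)\in\mathcal A(T)$ and $\ell\geq1$, put $k=\ell m$ and $G=kL+\ell A$, with the metric $h_G=h_L^k\otimes h_A^\ell$. For $x\in T_y$, consider
\[
\sup\Big\{\frac1k\log|s(x)|_{h_0^k\otimes h_A^\ell}\ :\ s\in H^0(T_y,kK_{T_y}+G),\ \int_{T_y}|s|_{h_G}^{2/k}\leq1\Big\}.
\]
Since $A$ is positive, Theorem \ref{BP} applies. So this expression agrees almost everywhere with a function $\varphi_{A,\ell}$ that is either $(\Theta+\omega/m)$-psh or identically $-\infty$. The definition is fibrewise, so it commutes with restriction to smaller tubes.

For a given $A$, some $\varphi_{A,\ell}$ is not identically $-\infty$. Indeed, $m(K_{T_y}+L)+A$ is big on each fibre, being the sum of a psef and an ample bundle. Hence, for some $\ell$, its $\ell$-th multiple has a nonzero section for all $y$ in a set of positive measure. For almost every $y$ all sections have finite integral, by Fubini's theorem and the triviality of the multiplier ideal sheaf of $h_L$.

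\step{three}{Each point of $X\setminus Z$ has a neighbourhood on which the $\varphi_{A,\ell}$ are bounded above, uniformly in $T$, $A$ and $\ell$.}

Take a small foliated chart $B\times B'$ centred at the point, where $B$ and $B'$ are balls and the plaques are the sets $B\times\{z'\}$. We may assume that $\omega=dd^cw$ on this chart with $w$ bounded. We may also assume that $L$ has a frame $e_L$ for which the weight $\varphi_L$ of $h_L$ is bounded above.

The map $p$ is constant on plaques, so the plaque through a point $x\in T_y$ lies in $T_y$. On this plaque $A$ has a holomorphic frame $e$ of norm $e^{-w}$. Write a section $s$ as in Step two in the form $f\cdot(dz\otimes e_L)^k\otimes e^\ell$, where $z$ denotes the coordinates of $B$. Its normalization gives
\[
\int_B|f|^{2/k}e^{-2\varphi_L-2w/m}\leq1 .
\]
Since $|f|^{2/k}$ is psh, the mean value inequality bounds it on $\frac12B$ by a constant depending only on the chart. As $dz$ is a frame of $K_\cF$ on the whole chart, the claim follows.

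\step{four}{Gluing.}

Let $\varphi_T$ be the upper semicontinuous regularization of $\sup_{A,\ell}\varphi_{A,\ell}$, the supremum being over all $A\in\mathcal A(T)$ and $\ell\geq1$. It is $(\Theta+\omega/m)$-psh by Steps two and three. By Step one, $\varphi_T|_{T'}=\varphi_{T'}$ whenever $T'\subset T$. So these functions glue on $p^{-1}(Y_0)$.

By Step three and Proposition \ref{facts}(a), the resulting function extends to $X\setminus Z$, and then to $X$. Letting $m\to\infty$, we conclude that $K_\cF+L$ is psef.

Finally, the determinant of $dp:T_X/\cF\to p^*T_Y$ is a nonzero section of $K_{X/Y}-K_\cF$. Near a general point of $D_i$, let $t_1$ be a coordinate on $Y$ defining $p(D_i)$. Then $d(t_1\circ p)$ vanishes to order $m_i-1$ along $D_i$, so the determinant vanishes at least to that order. Thus $K_{X/Y}-D(p)-K_\cF$ is effective, and $K_{X/Y}+L-D(p)$ is psef.
\end{proof}

\end{document}
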